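\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\lam}{\lambda}
\newcommand{\kap}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lt}{{\rm L}^2}
\newcommand{\e}{{\rm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{Int}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Proof}{\noindent\underline{Proof}\hskip 0.1in}
\newcommand{\fin}{\hspace{.1in}$\blacksquare$\medskip}

\title{RESOLVENT NORM AND PSEUDOSPECTRA OF THE\\
COMPLEX HARMONIC OSCILLATOR\\ IN THE WHOLE PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}

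\begin{document}
\maketitle

\begin{abstract}
We compute the resolvent norm of the complex harmonic oscillator at high
energy up to a factor $1+o(1)$, uniformly in the whole complex plane, for
every non-real coupling constant and in every dimension. The formula gives
the exact exponential rate and the leading constant, and it stays valid
arbitrarily close to the eigenvalues. We also describe the connected
components of the $\eps$-pseudospectrum for every $\eps>0$, and find their
number and the limiting shape as $\eps\to0$. The proofs rest on an exact
reduction to a triangular matrix with non-negative entries.
\end{abstract}

\section{Introduction}

Few non-normal operators are as explicit as the complex harmonic oscillator
\[
   H_cf(x):=-\Delta f(x)+c|x|^2f(x)
\]
in $\Lt(\R^d)$, where $\Im(c)>0$. Its eigenvalues, eigenfunctions and heat
kernel are known in closed form. Much less is known about the norm of its
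resolvent, which governs the stability of the eigenvalues through the
pseudospectra
\[
   \Spec_\eps(H_c):=\{z\in\C\,:\,\|(H_c-z)^{-1}\|>1/\eps\}.
\]
Here the norm is taken to be infinite on the spectrum.

For $d=1$, Davies \cite{D1,D2} discovered that this norm blows up along rays
inside the sector $0<\arg z<\arg c$. Boulton \cite{Bo}, for $\Re(c)>0$,
extended the blow-up to the curves
\begin{equation}\label{curve}
   z_\eta=b\eta+c\eta^p\qquad(b>0,\ \eta\to\infty)
\end{equation}
with $1/3<p<3$. He also enclosed $\Spec_\eps(H_c)$, for small unspecified
$\eps$, in a translated sector together with finitely many discs. His
conjecture of a sharper enclosure was proved by Pravda-Starov \cite{PS}.

Later results are of three kinds. Near the edges of the sector, the upper
bounds of \cite{DSZ,Sj2} were refined to asymptotic formulae by Bordeaux
Montrieux \cite{BM} and by Arnal and Siegl \cite{AS}. These two papers are
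the closest to ours. They treat much more general operators, but for $H_c$
they apply only in a thin layer where the norm is at most of polynomial size.
In \cite{BM} its width is $O(|z|^{1/3}(\log|z|)^{2/3})$. Along interior rays
that avoid the spectrum, the norm is known to lie between $\e^{|z|/C}$ and
$\e^{C|z|}$, by Dencker, Sj\"ostrand and Zworski \cite{DSZ} and by Hitrik,
Sj\"ostrand and Viola \cite{HSV}. We know of no earlier determination of the
true exponent. Finally, the growth of the spectral projections was found by
Davies and Kuijlaars \cite{DK}, Henry \cite{He} and Viola \cite{Vi}.

Our main result (theorem \ref{main}) is an asymptotic formula that holds
uniformly as $|z|\to\infty$, with no restriction on the position of $z$. It is
simplest inside the sector. Write $c=|c|\e^{2i\theta}$ and $z=c^{1/2}(X+iY)$,
and put
\begin{equation}\label{wSD}
\begin{split}
   w&:=(X^2\sin^2\theta-Y^2\cos^2\theta)^{1/2},\\
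   S&:=\frac X2\artanh\frac wX-\frac{|Y|}2\arctan\frac w{|Y|},\\
   D&:=\min_\pm\big|1\pm\e^{i\pi(X+i|Y|-d)/2}\big|,
\end{split}
\end{equation}
where the second term of $S$ is zero if $Y=0$. Then, uniformly as
$S\to\infty$,
\begin{equation}\label{simple}
   \|(H_c-z)^{-1}\|=\frac{\sqrt\pi}{2\sqrt{|c|\,w}}\;\frac{\e^{S}}{D}\,
   \big(1+O(1/S)\big).
\end{equation}
Near the edges this agrees with the formula of \cite{BM}, and the residues at
the zeros of $D$ give the norms of the spectral projections. Corollary
\ref{curves} gives the exact rate in Boulton's blow-up theorem, and theorem
\ref{encl} gives the optimal $\eps$ in his enclosure, up to a constant factor.

In section 3 we show that the resolvent norm is exactly the norm of an explicit
matrix with non-negative entries. The triangular form we start from is a
variant of the normal form for quadratic operators in \cite{Sj1,HSV}. What we
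exploit is that it is bidiagonal in an \emph{orthonormal} basis, so that all
phases can be removed. In section 4 we estimate this matrix, using the cubic
change of variables of Chester, Friedman and Ursell \cite{CFU} near the edges.
In section 5 we show that for every $\eps>0$ the pseudospectrum has exactly one
unbounded component, and that this component absorbs the eigenvalues one at a
time as $\eps$ increases.

\section{Definitions and Notation}

Fix $d\ge1$ and $c=|c|\e^{2i\theta}$ with $0<\theta<\pi/2$. We do not assume
$\Re(c)>0$, and the case $\Im(c)<0$ follows by taking adjoints. Put
\[
   \sigma:=\sin\theta,\qquad s:=\tfrac12\artanh\sigma .
\]
Unless stated otherwise, constants depend only on $\theta$ and $d$. We write
$a\asymp b$ if $a/b$ lies between two positive constants.

The domain of $H_c$ is that of the self-adjoint oscillator $H_1$, namely
$\{f\in{\rm W}^{2,2}:|x|^2f\in\Lt\}$. We work with
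\[
   L:=c^{-1/2}H_c,\qquad R(\lam):=(L-\lam)^{-1},
\]
so that $\|(H_c-z)^{-1}\|=|c|^{-1/2}\|R(c^{-1/2}z)\|$. The operator $L$ has
compact resolvent and its eigenvalues are $\lam_n:=2n+d$, $n\ge0$; these known
facts are recovered in section 3. Its numerical range lies in the closed sector
\[
   \Sigma:=\{r\e^{i\ph}\,:\,r\ge0,\ |\ph|\le\theta\}.
\]
We always write
\[
   \lam=X+iY=r\e^{i\ph},\qquad \rho:=\dist(\lam,\Sigma).
\]
The function $1/\|R(\lam)\|=\inf_{\|f\|=1}\|(L-\lam)f\|$ is $1$-Lipschitz and is
at least $\rho$.

For $\lam\in\inte\Sigma$ define $w$, $S$ and $D$ by (\ref{wSD}), and put $S=0$
elsewhere. Note that
\[
   w^2=X^2-r^2\cos^2\theta=\sigma^2r^2-Y^2=r^2\sin(\theta-\ph)\sin(\theta+\ph).
\]
The exponent $S$ will arise from the function
\[
   F(E):=\log\frac{|E-\lam|}{\sigma E}\qquad(E>0).
\]

\begin{proposition}\label{pS}
Let $\lam\in\inte\Sigma$ and $E_\pm:=(X\pm w)/\cos^2\theta$. Then $F<0$ on
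$(E_-,E_+)$, $F>0$ outside $[E_-,E_+]$, and
\begin{equation}\label{SF}
   F'(E_\pm)=\pm\frac{w}{(\sigma E_\pm)^2},\qquad
   S=-\frac14\int_{E_-}^{E_+}F(E)\,dE .
\end{equation}
Moreover $0<S\le s(X-|Y|\cot\theta)$, $S\asymp w^3/r^2$, and
\begin{equation}\label{Sedge}
   S=\frac{2w^3}{3r^2\sin^22\theta}\big(1+O(w^2/r^2)\big).
\end{equation}
\end{proposition}

\Proof The sign of $F$ and the values $F'(E_\pm)$ follow from
\[
   |E-\lam|^2-\sigma^2E^2=\cos^2\theta\,(E-E_-)(E-E_+).
\]
By symmetry and continuity we may assume $Y>0$. A primitive of $F$ is
$(E-X)\log|E-\lam|+Y\arg(E-\lam)-E\log(\sigma E)$. Hence
\[
   -\int_{E_-}^{E_+}F=X\log(E_+/E_-)-Y\omega,
\]
where $\omega$ is the argument of
$(E_+-\lam)(E_--\bar\lam)=(Y+iw)^2/\cos^2\theta$. Thus
$\omega=2\arctan(w/Y)$, which proves (\ref{SF}) and $S>0$.

Differentiating the integral gives $\partial S/\partial Y=-\omega/4$, and this
increases with $Y$. So $S$ is convex in $Y\in[0,X\tan\theta]$. Its values at
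the end points are $sX$ and $0$, which gives the upper bound. Taylor expansion
of (\ref{wSD}) gives (\ref{Sedge}). Since $S$ is homogeneous of degree one,
compactness then gives $S\asymp w^3/r^2$. \fin

The model for the edges of $\Sigma$ is the complex Airy operator. For
$\mu\in\R$ let
\[
   \Psi(\mu):=\big\|(-d^2/dx^2+ix-\mu)^{-1}\big\|_{\Lt(\R)\to\Lt(\R)} .
\]
By the Fourier transform, $\Psi(\mu)$ is the norm of
$V_\mu:=(-d/dt+t^2-\mu)^{-1}$, whose kernel is
\[
   V_\mu(t,t')=\exp\Big(-\int_t^{t'}(v^2-\mu)\,dv\Big)\,{\bf 1}_{t<t'} .
\]
Formula (\ref{airy}) below is due to Bordeaux Montrieux \cite{BM}. We include a
short proof.

\begin{proposition}\label{pA}
The function $\Psi$ is increasing, $1/\Psi$ is $1$-Lipschitz, and
$|\mu|\le1/\Psi(\mu)\le|\mu|+1/\Psi(0)$ for $\mu\le0$. As $\mu\to+\infty$,
\begin{equation}\label{airy}
   \Psi(\mu)=\sqrt{\pi/2}\;\mu^{-1/4}\e^{4\mu^{3/2}/3}\big(1+O(\mu^{-3/2})\big).
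\end{equation}
\end{proposition}

\Proof The kernel is non-negative and increases with $\mu$. The next two claims
hold because $1/\Psi(\mu)=\inf_{\|g\|=1}\|-g'+(t^2-\mu)g\|$ and $-d/dt+t^2$ is
accretive. The part $t<0<t'$ of the kernel has rank one and norm
$\int_0^\infty\e^{2(\mu t-t^3/3)}dt$. By Laplace's method this equals the right
side of (\ref{airy}). The rest of the kernel is at most $\e^{\mu v-v^3/3}$ with
$v=t'-t>0$, so its norm is $O(\e^{2\mu^{3/2}/3})$ by Young's inequality. \fin

We can now define the function that approximates the resolvent norm:
\begin{equation}\label{N}
   N(\lam):=\begin{cases}
   \dfrac{\mu^{1/4}\,\Psi(\mu)}{\sqrt{2w}\;D},\quad \mu:=(3S/4)^{2/3},
      &\text{if }\lam\in\inte\Sigma,\\[3ex]
   \dfrac{\Psi(-\rho/B)}{B},\quad B:=(4r\sin2\theta)^{1/3},
      &\text{if }\lam\notin\inte\Sigma,\ \lam\ne0.
   \end{cases}
\end{equation}

\section{A Non-Negative Matrix for the Resolvent}

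For $\kap>0$ and $n=0,1,\ldots$ put
\[
   E_n:=4n+2\kap,\qquad \alpha_n:=|E_n-\lam|,\qquad
   \beta_n:=4\sigma\sqrt{n(n+\kap-1)} .
\]
Then $\beta_n\le\sigma E_n$ and
\begin{equation}\label{beta}
   \beta_n^2=\sigma^2\big((E_n-2)^2-4(\kap-1)^2\big).
\end{equation}
Let $M_\kap(\lam)$ be the upper triangular matrix, acting in $\ell^2$, with
entries
\begin{equation}\label{M}
   M_{jk}:=\frac{\beta_{j+1}\cdots\beta_k}{\alpha_j\alpha_{j+1}\cdots\alpha_k}
   \qquad(0\le j\le k).
\end{equation}

\begin{theorem}\label{exact}
For all $\lam\notin\Spec(L)$,
\[
   \|R(\lam)\|=\max\big\{\|M_{d/2}(\lam)\|,\ \|M_{d/2+1}(\lam)\|\big\}.
\]
\end{theorem}

\Proof Let $P=-i\nabla$ and $Q=x$. We conjugate $L$ by three unitary operators,
each of which preserves its domain. A dilation turns $L$ into
\[
   \e^{-i\theta}P^2+\e^{i\theta}Q^2=\cos\theta\,(P^2+Q^2)+i\sigma(Q^2-P^2).
\]
Conjugation by $\e^{i\pi H_1/8}$ replaces $(Q,P)$ by $(Q+P,P-Q)/\sqrt2$. It
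fixes $P^2+Q^2$ and turns $Q^2-P^2$ into $Q\cdot P+P\cdot Q$. Finally we apply
the dilation $(Q,P)\mapsto(aQ,P/a)$ with $a^{\pm2}=(1\pm\sigma)/\cos\theta$.
The result is
\[
   H_1+\sigma A,\qquad A:=(Q+iP)\cdot(Q+iP).
\]

We have $[H_1,A^*]=4A^*$ and $[A,A^*]=8H_1$. Let $Z$ be a homogeneous harmonic
polynomial of degree $l$, and put $\kap=l+d/2$. The function $Z\e^{-|x|^2/2}$
is annihilated by $A$, and it is an eigenfunction of $H_1$ with eigenvalue
$2\kap$. Let $e_n$ be the normalisation of $(A^*)^nZ\e^{-|x|^2/2}$. The
commutation relations give
\[
   H_1e_n=E_ne_n,\qquad\sigma Ae_n=\beta_ne_{n-1}.
\]
As $Z$ runs through an orthogonal basis of spherical harmonics, the $e_n$ form
the usual Laguerre orthonormal basis of $\Lt(\R^d)$. For $d=1$ only $l=0,1$
occur, and these are the even and odd Hermite functions.

Since $\beta_n\le\sigma E_n$ and $\sigma<1$, the operator
$H_1+\sigma A=(1+\sigma AH_1^{-1})H_1$ has a compact inverse. If $\lam$ is not
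one of the $\lam_n$, back substitution solves $(H_1+\sigma A-\lam)g=e_k$ for
every basis vector. So $\lam$ is in the resolvent set, and the resolvent is an
orthogonal sum of upper triangular matrices with entries
\begin{equation}\label{entries}
   \frac{(-1)^{k-j}\beta_{j+1}\cdots\beta_k}{(E_j-\lam)\cdots(E_k-\lam)}
   \qquad(j\le k).
\end{equation}
The phase of (\ref{entries}) is a function of $j$ times a function of $k$.
Multiplying on each side by a diagonal unitary matrix therefore turns
(\ref{entries}) into (\ref{M}). Hence
$\|R(\lam)\|=\sup_l\|M_{l+d/2}(\lam)\|$.

Finally, $E_n$ for the parameter $\kap+2$ equals $E_{n+1}$ for the parameter
$\kap$, while $n(n+\kap+1)\le(n+1)(n+\kap)$. So the entry $(j,k)$ of
$M_{\kap+2}$ is at most the entry $(j+1,k+1)$ of $M_\kap$, and
\begin{equation}\label{k2}
   \|M_{\kap+2}(\lam)\|\le\|M_\kap(\lam)\|.
\end{equation}
Thus the supremum is attained at $l=0$ or $l=1$. \fin

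Formula (\ref{entries}) also shows that all the poles of $R$ are simple.

\begin{corollary}\label{mono}
For fixed $X$, the norm $\|R(X+iY)\|$ is an even function of $Y$, strictly
decreasing for $Y\ge0$. Moreover $\|R(\lam+2)\|>\|R(\lam)\|$ for all
$\lam\notin\Spec(L)$.
\end{corollary}

\Proof Let $\kap\in\{d/2,d/2+1\}$. The matrix $M=M_\kap(\lam)$ is compact and
non-negative, so its norm is attained at a vector $f\ge0$. All entries of
$M^*M$ are positive and $M^*Mf=\|M\|^2f$, so all entries of $f$ are positive.
Therefore increasing some entries of $M$ strictly increases its norm.

The first claim follows because every $\alpha_n$ is a strictly increasing
function of $|Y|$. For the second we may assume $\lam+2\notin\Spec(L)$. The
matrix $M_{\kap+1}(\lam+2)$ has the same $\alpha_n$ as $M_\kap(\lam)$, and larger
$\beta_n$ for $n\ge1$. Its norm is at most $\|R(\lam+2)\|$ by theorem
\ref{exact} and (\ref{k2}). \fin

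\section{High Energy Asymptotics}

\begin{theorem}\label{main}
Let $N$ be defined by (\ref{N}). There exist $r_0$ and $C$ such that, for all
$\lam\in\C\setminus\Spec(L)$ with $|\lam|\ge r_0$,
\begin{equation}\label{mainest}
   \big|\,\|R(\lam)\|-N(\lam)\,\big|\le C\,\frac{1+N(\lam)}{|\lam|}.
\end{equation}
Moreover $\|R(\lam)\|/N(\lam)\to1$ uniformly as $|\lam|\to\infty$. The relative
error is $O(|\lam|^{-1})$ where $N\ge1$, it is $O(|\lam|^{-2/3})$ in $\Sigma$,
and it is $O(|\lam|^{-1/3})$ in the whole plane.
\end{theorem}

The proof takes four lemmas. In them $\kap$ is $d/2$ or $d/2+1$,
$M=M_\kap(\lam)$, and $r$ is large. By symmetry we assume $0\le\ph\le\pi$.

Let $I$ be a compact set of angles. We call $[u_1,u_2]\subset(0,\infty)$ a
\emph{window} for $I$ if $|u-\e^{i\ph}|>\sigma u$ for all $\ph\in I$ and all
$u\ge0$ outside $(u_1,u_2)$. Given a window, let
$W:=\{n:u_1r\le E_n\le u_2r\}$, and let $M_W$ be the submatrix of $M$ with both
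indices in $W$. Constants may depend on $I$ and on the window.

\begin{lemma}\label{trunc}
Uniformly for $\ph\in I$, we have $0\le\|M\|-\|M_W\|\le C(1+\|M\|)/r$.
\end{lemma}

\Proof We have $\beta_n,\beta_{n+1}\le\sigma(E_n+4)$ and $\sigma<1$. By
compactness there are $\delta>0$ and $[u_1',u_2']\subset(u_1,u_2)$ such that
\[
   \alpha_n\ge\delta r,\qquad\beta_n,\beta_{n+1}\le(1-\delta)\alpha_n
   \qquad\text{whenever }E_n/r\notin[u_1',u_2'].
\]
Take a Lipschitz function $0\le\chi\le1$ that vanishes on $[u_1',u_2']$ and
equals $1$ outside $(u_1,u_2)$. Put $\chi_n=\chi(E_n/r)$. If $g=Mf$, then
$\alpha_ng_n=f_n+\beta_{n+1}g_{n+1}$, so for every $n$
\[
   \chi_n|g_n|\le\frac{|f_n|}{\delta r}
   +(1-\delta)\Big(\chi_{n+1}+\frac Cr\Big)|g_{n+1}| .
\]
Taking $\ell^2$ norms gives $\|\chi g\|\le C(\|f\|+\|g\|)/r$. Hence the rows of
$M$ outside $W$ form a matrix of norm at most $C(1+\|M\|)/r$. The same holds
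for the columns, because $g=M^*f$ satisfies $\alpha_ng_n=f_n+\beta_ng_{n-1}$.
\fin

For $n\in W$, formula (\ref{beta}) and the midpoint rule give
$\log\beta_n=\frac14\int_{E_{n-1}}^{E_n}\log(\sigma E)\,dE+O(r^{-2})$. So for
$j\le k$ in $W$,
\begin{equation}\label{prodb}
   \beta_{j+1}\cdots\beta_k=
   \exp\Big(\frac14\int_{E_j}^{E_k}\log(\sigma E)\,dE\Big)\big(1+O(1/r)\big).
\end{equation}
We will compare $M_{jk}$ with $K(E_j,E_k)$, where
\[
   K(E,E'):=|E-\lam|^{-1/2}|E'-\lam|^{-1/2}\exp\Big(-\frac14\int_E^{E'}F\Big).
\]
We begin with the interior of the sector, including the ray of eigenvalues.

\begin{lemma}\label{inside}
Let $0<\theta'<\theta$ and $D_\kap:=|1-\e^{i\pi(\lam-2\kap)/2}|$. Uniformly for
$0\le\ph\le\theta'$ and $\lam\notin\Spec(L)$,
\[
   \|M\|=\frac{\sqrt\pi}{2\sqrt w}\,\frac{\e^S}{D_\kap}\big(1+O(1/r)\big).
\]
\end{lemma}

\Proof Fix a window for $I=[0,\theta']$. Here $w$, $S$ and $E_\pm$ are all of
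order $r$. For a small fixed $\delta>0$ let
$W_\pm:=\{n:|E_n-E_\pm|\le\delta r\}$. These are disjoint subsets of $W$.

\emph{Entries outside $W_-\times W_+$.} On $[u_1r,u_2r]$, the function
$\log\max(|E-\lam|,2)$ has supremum and total variation $O(\log r)$. At $E_n$ it
equals $\log\alpha_n$, except for at most one $n$. For that $n$ we use
$\alpha_n\ge2D_\kap/\pi$. Since also $D_\kap\le2$, comparison of the sum with
the integral gives
\[
   \sum_{n=j}^k\log\alpha_n\ge\frac14\int_{E_j}^{E_k}\log|E-\lam|\,dE
   +\log D_\kap-C\log r
\]
for $j\le k$ in $W$. By (\ref{prodb}),
\[
   M_{jk}\le r^CD_\kap^{-1}\exp\Big(-\frac14\int_{E_j}^{E_k}F\Big).
\]
For $E\le E'$, the quantity $-\frac1{4r}\int_E^{E'}F$ is a continuous function
of $(E/r,E'/r,\ph)$. By proposition \ref{pS}, for each $\ph$ it attains its
maximum $S/r$ only at $(E_-,E_+)$. So there is $\delta'>0$ such that each of
the $O(r^2)$ entries of $M_W$ outside $W_-\times W_+$ is at most
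$D_\kap^{-1}\e^{S-\delta'r}$. These entries can be neglected.

\emph{Entries in $W_-\times W_+$.} Put $\zeta_n=(E_n-\lam)/4$, so that
$\Im\zeta_n\le0$ and
\[
   \alpha_j\cdots\alpha_k=4^{k-j+1}\,|\zeta_k\Gamma(\zeta_k)/\Gamma(\zeta_j)| .
\]
When $Y=0$ we have $E_-<X<E_+$. Hence, by compactness and for small $\delta$,
the point $\zeta_j$ is at distance $\asymp r$ from $[0,\infty)$ for $j\in W_-$,
and $\zeta_k$ is at distance $\asymp r$ from $(-\infty,0]$ for $k\in W_+$. Take
arguments in $[-\pi,0]$. Stirling's formula, combined with the reflection
formula in the second line, gives
\begin{align*}
   |\Gamma(\zeta_k)|&=\sqrt{2\pi}\,|\zeta_k|^{-1/2}\,
      \e^{\Re(\zeta_k\log\zeta_k-\zeta_k)}\big(1+O(1/r)\big),\\
   |\Gamma(\zeta_j)|&=\sqrt{2\pi}\,|\zeta_j|^{-1/2}\,
      \frac{\e^{\Re(\zeta_j\log\zeta_j-\zeta_j)}}{|1-\e^{-2\pi i\zeta_j}|}
      \big(1+O(1/r)\big).
\end{align*}
The denominator is exactly $D_\kap$. Together with (\ref{prodb}) and (\ref{SF})
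this yields
\[
   M_{jk}=\frac{K(E_j,E_k)}{D_\kap}\big(1+O(1/r)\big)
   =\frac{\e^S}{D_\kap}\sqrt{k_-(E_j)\,k_+(E_k)}\,\big(1+O(1/r)\big),
\]
where
\[
   k_\pm(E):=|E-\lam|^{-1}\exp\Big(\mp\frac12\int_{E_\pm}^EF\Big).
\]
The entries are positive, so the factors $1+O(1/r)$ change the norm by a factor
of the same form. What remains is a matrix of rank one, and it suffices to
compute the two sums $\sum_{W_\pm}k_\pm(E_n)$.

For small $\delta$ we have $\pm F'\asymp1/r$ on $|E-E_\pm|\le\delta r$. There
$k_\pm''=O(F^2+1/r)\,k_\pm$, and therefore $\int|k_\pm''|=O(1/r)\int k_\pm$. The
midpoint rule, Laplace's method and (\ref{SF}) now give
\[
   \sum_{n\in W_\pm}k_\pm(E_n)
   =\frac{1+O(1/r)}{4\sigma E_\pm}\Big(\frac{4\pi}{|F'(E_\pm)|}\Big)^{1/2}
   =\frac{\sqrt\pi}{2\sqrt w}\big(1+O(1/r)\big).
\]
This proves the formula for $\|M_W\|$. In particular $\|M_W\|\ge1$ for large
$r$, and lemma \ref{trunc} completes the proof. \fin

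Near the edge $\ph=\theta$ the points $E_\pm$ coalesce, and we compare $M$ with
$V_\mu$ instead. The comparison must survive when $\Psi(\mu)$ is exponentially
large. We therefore arrange for the errors to appear as weights on the two
sides of $V_\mu$. The next lemma shows that such weights have little effect.

\begin{lemma}\label{weights}
Let $0<h\le1$, $\mu=O(1/h)$ and $q(t):=t^2-\mu$. Let $m_\pm=O(1)$ be
non-negative functions on $\R$ such that, almost everywhere,
\[
   m_\pm^2=1+hq\,(\gamma\pm\tau')+O(h^2q^2+h^{3/2}).
\]
Here $\gamma$ and $\tau$ are real Lipschitz functions with $\gamma=O(1)$,
$\gamma'=O(h^{1/2})$ and $\tau=O(h)$. Then
\[
   \|m_-V_\mu m_+\|=\Psi(\mu)+O\big(h+h^{3/2}\Psi(\mu)\big),
\]
with a constant that depends only on those in the hypotheses.
\end{lemma}

\Proof Let $f\in{\rm C}_{\rm c}^\infty(\R)$ and $g=V_\mu f$. Then $g$ is a
Schwartz function and $f=-g'+qg$. Integration by parts gives
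\[
   \|f\|^2=\|g'\|^2+\|qg\|^2+2\int t|g|^2 .
\]
Since $|t|\le|\mu|^{1/2}+1+q^2/4$, it follows that
\begin{equation}\label{energy}
   \|g'\|^2+\|qg\|^2+\int|t||g|^2\le C\big(\|f\|^2+h^{-1/2}\|g\|^2\big).
\end{equation}
Two further integrations by parts give
\begin{align*}
   \int\gamma q|g|^2&=\Re\int\gamma f\bar g-\frac12\int\gamma'|g|^2,\\
   \int\tau'q|g|^2&=-2\int\tau\big(t|g|^2+q\Re(g'\bar g)\big).
\end{align*}
Write $\Psi=\Psi(\mu)$ and $\mathcal E:=h\Psi+h^2+h^{3/2}\Psi^2$. These
identities and (\ref{energy}) show that
\[
   \big|\|m_\pm g\|^2-\|g\|^2\big|
   \le C\big(h\|f\|\|g\|+h^2\|f\|^2+h^{3/2}\|g\|^2\big)\le C\mathcal E\|f\|^2 .
\]
By density this holds for all $f\in\Lt(\R)$. The same argument applies to
$g=V_\mu^*f$, for which $f=g'+qg$. Therefore
\[
   \|m_-V_\mu m_+\|^2=\|V_\mu m_+\|^2+O(\mathcal E)
   =\|m_+V_\mu^*\|^2+O(\mathcal E)=\Psi^2+O(\mathcal E).
\]
If $\|m_-V_\mu m_+\|+\Psi\le h$ there is nothing to prove. Otherwise, divide the
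difference of squares by this sum. \fin

\begin{lemma}\label{edge}
There exists $\delta>0$ such that
$\|M\|=N(\lam)+O\big((1+N(\lam))/r\big)$, uniformly for
$|\ph-\theta|\le\delta$.
\end{lemma}

\Proof \emph{Step 1: the change of variables.} Put $u=E/r$, so that
\[
   F(E)=\Phi(u,\ph):=\log\frac{|u-\e^{i\ph}|}{\sigma u}.
\]
Since $|u-\e^{i\theta}|^2-\sigma^2u^2=(u\cos\theta-1)^2$, the function
$\Phi(\cdot,\theta)$ is positive except for a zero of order exactly two at
$u_0=1/\cos\theta$. We apply the cubic normal form (\cite{CFU}; see
\cite[\S7.5]{Ho} for the real smooth version) to a primitive of $\Phi/4$. It
provides real smooth functions $T(u,\ph)$ and $\nu(\ph)$, defined near
$(u_0,\theta)$ and vanishing there, such that $T_u>0$ and
\begin{equation}\label{cfu}
   \tfrac14\Phi=(T^2-\nu)\,T_u .
\end{equation}
Regard $G:=\big(4|u-\e^{i\ph}|\,T_u\big)^{-1}$ as a function of $(T,\ph)$. By
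Malgrange's division theorem \cite[\S7.5]{Ho}, there are real smooth functions
$G_0,G_1,G_2$ such that, near $(0,\theta)$,
\[
   G=G_0(\ph)+G_1(\ph)\,T+(T^2-\nu)\,G_2(T,\ph).
\]
Choose a small interval $[u_1,u_2]$ around $u_0$, near which all these
functions are defined. Then choose $\delta$ so small that it is a window for
$I=[\theta-\delta,\theta+\delta]$, and that $T(u_1,\ph)<0<T(u_2,\ph)$ and
$Y\asymp r$ for $\ph\in I$.

Introduce a continuous index $y$ by $E=4y+2\kap$, and put
\[
   h:=r^{-2/3},\qquad t:=r^{1/3}T,\qquad\mu_*:=r^{2/3}\nu,\qquad q:=t^2-\mu_* .
\]
Then $hq=T^2-\nu$, and by (\ref{cfu})
\begin{equation}\label{ty}
   \frac{dt}{dy}=4hT_u,\qquad F=q\,\frac{dt}{dy},\qquad
   \frac1{|E-\lam|}\,\frac{dy}{dt}=r^{-1/3}G .
\end{equation}

\emph{Step 2: identification of the coefficients.} Suppose $\ph<\theta$. The
zeros $E_\pm$ of $F$ correspond to $t=\pm\sqrt{\mu_*}$. By (\ref{SF}) and
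(\ref{ty}), $S=-\int q\,dt=\frac43\mu_*^{3/2}$, the integral being taken between
these zeros. So $\mu_*$ is the number $\mu$ in (\ref{N}). Differentiating
$F=q\,dt/dy$ at the zeros gives $4F'(E_\pm)=\pm2\sqrt\mu\,(dt/dy)^2$. By
(\ref{SF}) and $|E_\pm-\lam|=\sigma E_\pm$, the function $r^{-1/3}G$ therefore
takes the same value $\mu^{1/4}/\sqrt{2w}$ at both zeros. Hence
\begin{equation}\label{G0}
   G_1=0,\qquad r^{-1/3}G_0=\mu^{1/4}/\sqrt{2w}\qquad(\ph<\theta).
\end{equation}
Letting $\ph\uparrow\theta$ and using (\ref{Sedge}), we find
\begin{equation}\label{lim}
   G_0(\theta)=-\nu'(\theta)=(4\sin2\theta)^{-1/3}.
\end{equation}
For $\ph\ge\theta$ and small $\delta$, it follows that $\nu\le0$ and
$G_1=O(|\ph-\theta|^2)=O(\nu^2)=O(h^2q^2)$. So for all $\ph\in I$,
\begin{equation}\label{GG}
   G/G_0=1+hq\gamma+O(h^2q^2),\qquad\gamma(t):=G_2(h^{1/2}t,\ph)/G_0(\ph).
\end{equation}

\emph{Step 3: from the matrix to $V_{\mu_*}$.} Since $Y\asymp r$, we have
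$F'=O(1/r)$ and $(\log|E-\lam|)''=O(r^{-2})$ in the window. The trapezium rule
and (\ref{prodb}) give
\[
   M_{jk}=K(E_j,E_k)\big(1+O(1/r)\big)\qquad(j\le k\text{ in }W).
\]
Let $J$ be the union of the cells $|y-n|\le1/2$ with $n\in W$. Let $n(y)$ be
the integer nearest to $y$, and put $\xi:=y-n(y)$. The integral operator on
$\Lt(J)$ with kernel $M_{n(y)n(y')}$ has norm $\|M_W\|$. Deleting the part
$y'<y$ of this kernel affects only the diagonal cells, so it changes the norm
by at most $\max_n1/\alpha_n=O(1/r)$. Moreover, with $F$ regarded as a function
of $y$,
\[
   \int_{n(y)}^{n(y')}F=\int_y^{y'}F+(\xi F)(y)-(\xi F)(y')+O(1/r).
\]
We now pass unitarily to the variable $t$. By (\ref{ty}) the remaining kernel
becomes
\[
   \big(1+O(1/r)\big)\,r^{-1/3}G_0\;m_-(t)\,V_{\mu_*}(t,t')\,m_+(t'),
\]
where $m_\pm:=(G/G_0)^{1/2}\e^{\pm\xi F}$ on $t(J)$, and $m_\pm:=0$ elsewhere.

Let us check the hypotheses of lemma \ref{weights}. On $t(J)$ we have $hq=O(1)$
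and $F=O(h|q|)$, so (\ref{GG}) gives
\[
   m_\pm^2=1+hq\gamma\pm2\xi F+O(h^2q^2).
\]
Put $\tau:=16hT_u^2\,(\xi^2-\frac14)$ on $t(J)$. This function is $O(h)$ and
vanishes at the ends of every cell, so it is Lipschitz. By (\ref{ty}), its
derivative with respect to $t$ satisfies $hq\tau'=2\xi F+O(h^{3/2})$, as
required. Outside $t(J)$, extend $\tau$ by zero and $\gamma$ continuously by
constants. There $hq$ is bounded below by a positive constant, so the term
$O(h^2q^2)$ absorbs all the others.

Put $N_*:=r^{-1/3}G_0\Psi(\mu_*)$. Note that $r^{-1/3}h=h^{3/2}=1/r$. The kernel
is non-negative, so lemma \ref{weights} gives $\|M_W\|=N_*+O((1+N_*)/r)$. By
lemma \ref{trunc} the same holds for $\|M\|$.

\emph{Step 4: comparison with $N$.} If $\ph<\theta$, then $N_*=DN$ by
(\ref{G0}), and $D=1+O(\e^{-\pi Y/2})$. If $\ph\ge\theta$, then
$\rho=r\sin(\ph-\theta)$, and (\ref{lim}) gives
\[
   r^{-1/3}G_0=B^{-1}\big(1+O(\rho/r)\big),\qquad
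   \mu_*=-(\rho/B)\big(1+O(\rho/r)\big).
\]
By proposition \ref{pA}, $1/\Psi$ is $1$-Lipschitz and
$1/\Psi(-\rho/B)\ge\rho/B$. For small $\delta$ it follows that
$N_*=N(1+O(\rho/r))$. Since $\rho N\le1$, we obtain $N_*=N+O(1/r)$. \fin

\noindent\underline{Proof of theorem \ref{main}}\hskip 0.1in
Take $\delta$ from lemma \ref{edge} and use theorem \ref{exact}. For
$|\ph-\theta|\le\delta$, estimate (\ref{mainest}) is lemma \ref{edge}. For
$0\le\ph\le\theta-\delta$ it follows from lemma \ref{inside} and (\ref{airy}),
because $D=\min(D_{d/2},D_{d/2+1})$ and $\mu^{3/2}\asymp r$. For
$\ph\ge\theta+\delta$, both $\|R(\lam)\|$ and $N(\lam)$ are at most
$1/\rho=O(1/r)$. This proves (\ref{mainest}), and so the relative error is
$O((1+1/N)/r)$.

In $\inte\Sigma$ we have $\mu^{1/4}/\sqrt w\asymp r^{-1/3}$ by proposition
\ref{pS}. Hence $1/N=O(r^{1/3})$ in $\Sigma$, and the relative error there is
$O(r^{-2/3})$.

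Outside $\Sigma$, both $1/N$ and $1/\|R(\lam)\|$ lie in
$[\rho,\rho+Cr^{1/3}]$. For $1/N$ this is proposition \ref{pA}. For
$1/\|R(\lam)\|$, use the Lipschitz property together with the bound just proved
at the nearest point of $\Sigma$ (or continuity, if that point has modulus at
most a constant). This gives the relative error $O(r^{-1/3})$ when
$\rho\ge r^{2/3}$. When $\rho\le r^{2/3}$ we have $1/N=O(r^{2/3})$, and
(\ref{mainest}) gives the same. \fin

Formula (\ref{simple}) follows from (\ref{mainest}) and (\ref{airy}), since
$S\le sr$ and $1/(rN)=O(S^{1/6}\e^{-S})$ for $S\ge1$. Letting $\lam\to\lam_n$ in
it shows that the spectral projection for $\lam_n$ has norm
$(\pi\sigma\lam_n)^{-1/2}\e^{s\lam_n}(1+O(1/n))$, which recovers the rate found
in \cite{DK}.

\begin{corollary}\label{two}
For all $\lam\in\Sigma\setminus\Spec(L)$,
\[
   \|R(\lam)\|\asymp
   \frac{\e^{S}}{(1+|\lam|)^{1/3}\,(1+S)^{1/6}\,\min\{1,\dist(\lam,\Spec(L))\}} .
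\]
Outside $\Sigma$ the resolvent norm is bounded.
\end{corollary}

\Proof For large $r$, apply theorem \ref{main}. In $\inte\Sigma$ use
$\mu^{1/4}/\sqrt w\asymp r^{-1/3}$, $\Psi(\mu)\asymp(1+S)^{-1/6}\e^S$ and
$D\asymp\min\{1,\dist(\lam,\Spec(L))\}$. Elsewhere $N\le\Psi(0)/B$, with
equality on the edges. For bounded $r$, use continuity and the fact that the
poles of $R$ are simple. \fin

We can now make the blow-up theorem of \cite{Bo} quantitative.

\begin{corollary}\label{curves}
Let $z_\eta$ be as in (\ref{curve}). As $\eta\to\infty$,
\[
   \log\|(H_c-z_\eta)^{-1}\|\sim\begin{cases}
   \frac23\Im(c)\,b^{-1/2}\,\eta^{(3p-1)/2}&\text{if }1/3<p<1,\\[1ex]
   S\big(c^{-1/2}(b+c)\big)\,\eta&\text{if }p=1,\ b\ne|c|,\\[1ex]
   \frac23\Im(c)\,|c|^{-2}b^{3/2}\,\eta^{(3-p)/2}&\text{if }1<p<3.
   \end{cases}
\]
If $0<p\le1/3$ or $p\ge3$, the norm is of exact order $|z_\eta|^{-1/3}$.
\end{corollary}

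\Proof We have $c^{-1/2}z_\eta=t_1\e^{-i\theta}+t_2\e^{i\theta}$, where
$t_1=|c|^{-1/2}b\eta$ and $t_2=|c|^{1/2}\eta^p$. Thus
$w=\sqrt{t_1t_2}\,\sin2\theta$, and $|Y|\to\infty$ in all the cases listed. If
$p\ne1$, then (\ref{Sedge}) gives
\[
   S\sim\tfrac23\sin2\theta\;\min(t_1,t_2)^{3/2}\max(t_1,t_2)^{-1/2}.
\]
If $p=1$, use the homogeneity of $S$. Now apply corollary \ref{two}. \fin

In the remaining case $p=1$, $b=|c|$, the curve runs through the eigenvalues.
There (\ref{simple}) applies with $S=sX$ and $w=\sigma X$.

\section{Pseudospectra}

Since $\Spec_\eps(H_c)=c^{1/2}\Spec_{\eps|c|^{-1/2}}(L)$, we state the results
for $L$. Put $\eps_{-1}:=\infty$ and
\[
   \eps_n:=\max_{\lam_n\le\lam\le\lam_{n+1}}\|R(\lam)\|^{-1}\qquad(n\ge0).
\]

\begin{theorem}\label{top}
The sequence $\eps_n$ decreases strictly to zero. If
$\eps_n<\eps\le\eps_{n-1}$, then $\Spec_\eps(L)$ has exactly $n+1$ connected
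components, all of them simply connected. One is unbounded and contains
$[\lam_n,\infty)$. The others are bounded, and each contains exactly one of
$\lam_0,\ldots,\lam_{n-1}$. Moreover
\begin{equation}\label{epsn}
   \eps_n=4\Big(\max_{0\le x\le1}\e^{-sx}\sin\frac{\pi x}4\Big)
   \Big(\frac{\sigma\lam_n}\pi\Big)^{1/2}\e^{-s\lam_n}\big(1+O(1/n)\big),
\end{equation}
and as $\eps\to0$ the number of components is
\[
   \frac{\log(1/\eps)+\frac12\log\log(1/\eps)}{\artanh(\sin\theta)}+O(1).
\]
\end{theorem}

\Proof The second part of corollary \ref{mono} gives $\eps_{n+1}<\eps_n$. For
$\lam=\lam_n+x$ with $0\le x\le2$ we have $S=s\lam$, $w=\sigma\lam$ and
$D=2\sin\big(\frac\pi4\min(x,2-x)\big)$. The function $\e^{-sx}D$ decreases on
$[1,2]$, so (\ref{simple}) gives (\ref{epsn}).

By the first part of corollary \ref{mono}, the open set $\Spec_\eps(L)$ contains
the vertical segment from each of its points to the real axis. Its components
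therefore correspond one to one with the intervals that make up
$\Spec_\eps(L)\cap\R$, and each component deformation retracts onto its
interval. In particular the components are simply connected.

Since $\rho<\eps$ on $\Spec_\eps(L)$, these intervals are bounded below, and a
bounded interval corresponds to a bounded component. Every bounded component
contains an eigenvalue, by the maximum principle for the subharmonic function
$\|R(\lam)\|$. Finally, $[\lam_k,\lam_{k+1}]$ lies in $\Spec_\eps(L)$ if and only
if $\eps>\eps_k$, that is, if and only if $k\ge n$. This proves the description
of the components. By (\ref{epsn}),
$\log(1/\eps)=2sn-\frac12\log n+O(1)$, which gives their number. \fin

Next we return to the enclosure of \cite{Bo}, with the vertex of the sector
placed on the ray of eigenvalues. For $m\ge0$ and $0<\delta<1$ let
\[
   U_{m,\delta}:=\big(\lam_{m+1}-\delta+\inte\Sigma\big)\cup
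   \bigcup_{n=0}^m\{\lam\,:\,|\lam-\lam_n|<\delta\}.
\]

\begin{theorem}\label{encl}
Uniformly in $m$ and $\delta$, the largest $\eps$ for which
$\Spec_\eps(L)\subset U_{m,\delta}$ satisfies
\[
   \eps\asymp\delta\,\sqrt{m+1}\,\Big(\frac{1-\sin\theta}{1+\sin\theta}\Big)^{m/2}.
\]
\end{theorem}

\Proof This $\eps$ is the reciprocal of the supremum of $\|R(\lam)\|$ outside
$U_{m,\delta}$. We must show that the supremum is of exact order
$\delta^{-1}(m+1)^{-1/2}\e^{2sm}$. Corollary \ref{two} at
$\lam=\lam_{m+1}-\delta$ gives the lower bound.

If $\lam\in\Sigma\setminus U_{m,\delta}$, then
$\dist(\lam,\Spec(L))\ge\sigma\delta$ and $X-|Y|\cot\theta\le\lam_{m+1}$. By
proposition \ref{pS}, $S\le s\min(r,\lam_{m+1})$. So corollary \ref{two} gives
\[
   \|R(\lam)\|\le C\delta^{-1}(1+S)^{-1/2}\e^S
   \le C\delta^{-1}(1+s\lam_{m+1})^{-1/2}\e^{s\lam_{m+1}} .
\]
Outside $\Sigma$ the norm is bounded by a constant. \fin

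Finally, the pseudospectra have a limiting shape on the scale $\log(1/\eps)$.

\begin{corollary}
Let $\Omega:=[0,\infty)\cup\{\lam:S(\lam)\ge1\}$. As $\eps\to0$, the sets
\[
   \Omega_\eps:=\frac1{\log(1/\eps)}\Spec_\eps(L)
\]
converge to $\Omega$ in the following sense: $\dist(\zeta,\Omega_\eps)\to0$ for
every $\zeta\in\Omega$, and every compact set disjoint from $\Omega$ is disjoint
from $\Omega_\eps$ for small $\eps$.
\end{corollary}

\Proof Put $\lam=\zeta\log(1/\eps)$, so that $\e^{S(\lam)}=\eps^{-S(\zeta)}$. If
$S(\zeta)>1$, corollary \ref{two} shows that $\zeta\in\Omega_\eps$ for small
$\eps$. By homogeneity such points are dense in $\{S\ge1\}$. The rescaled
eigenvalues become dense in $[0,\infty)$. This proves the first claim.

On a compact set disjoint from $\Omega$, there is $\delta>0$ such that
$S(\zeta)\le1-\delta$ and $\dist(\zeta,[0,\infty))\ge\delta$. There corollary
\ref{two} gives $\|R(\lam)\|\le C\eps^{-(1-\delta)}<1/\eps$ for small $\eps$.
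\fin

\begin{thebibliography}{99}

\bibitem{AS} A. Arnal and P. Siegl, Resolvent estimates for one-dimensional
Schr\"odinger operators with complex potentials, \emph{J. Funct. Anal.} 284
(2023), 109856; arXiv:2203.15938.

\bibitem{BM} W. Bordeaux Montrieux, Estimation de r\'esolvante et construction
de quasimode pr\`es du bord du pseudospectre, arXiv:1301.3102 (2013).

\bibitem{Bo} L. S. Boulton, Non-self-adjoint harmonic oscillator, compact
semigroups and pseudospectra, \emph{J. Operator Theory} 47 (2002), 413--429;
arXiv:math/9909179.

\bibitem{CFU} C. Chester, B. Friedman and F. Ursell, An extension of the method
of steepest descents, \emph{Proc. Cambridge Philos. Soc.} 53 (1957), 599--611.

\bibitem{D1} E. B. Davies, Pseudo-spectra, the harmonic oscillator and complex
resonances, \emph{Proc. R. Soc. Lond. A} 455 (1999), 585--599.

\bibitem{D2} E. B. Davies, Semi-classical states for non-self-adjoint
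Schr\"odinger operators, \emph{Comm. Math. Phys.} 200 (1999), 35--41.

\bibitem{DK} E. B. Davies and A. B. J. Kuijlaars, Spectral asymptotics of the
non-self-adjoint harmonic oscillator, \emph{J. London Math. Soc.} 70 (2004),
420--426.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, Pseudospectra of
semiclassical (pseudo-)differential operators, \emph{Comm. Pure Appl. Math.} 57
(2004), 384--415.

\bibitem{He} R. Henry, Spectral instability for even non-selfadjoint anharmonic
oscillators, \emph{J. Spectr. Theory} 4 (2014), 349--364.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and J. Viola, Resolvent estimates for
elliptic quadratic differential operators, \emph{Anal. PDE} 6 (2013), 181--196.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{PS} K. Pravda-Starov, A complete study of the pseudo-spectrum for the
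rotated harmonic oscillator, \emph{J. London Math. Soc.} 73 (2006), 745--761.

\bibitem{Sj1} J. Sj\"ostrand, Parametrices for pseudodifferential operators with
multiple characteristics, \emph{Ark. Mat.} 12 (1974), 85--130.

\bibitem{Sj2} J. Sj\"ostrand, Resolvent estimates for non-selfadjoint operators
via semigroups, in \emph{Around the Research of Vladimir Maz'ya III}, Springer,
2010, 359--384.

\bibitem{Vi} J. Viola, Spectral projections and resolvent bounds for partially
elliptic quadratic differential operators, \emph{J. Pseudo-Differ. Oper. Appl.}
4 (2013), 145--221.

\end{thebibliography}

\end{document}
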